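\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title{Extreme values for $S_n(\sigma,t)$ by a block resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}
\keywords{Riemann zeta function, Riemann hypothesis, argument, resonance method}

\begin{abstract}
Let $S_n(\sigma,t)$ be the $n$-th normalized antiderivative of $\frac1\pi\arg\zeta(\sigma+it)$ with respect to $t$. Under the Riemann hypothesis, Chirre proved lower bounds of Bondarenko--Seip size for the extreme values of $S_n(\sigma,t)$ on $T^\beta\le t\le T$, uniformly for $\frac12\le\sigma\le\frac12+1/\log\log T$. We give a short, self-contained proof that treats every $n\ge0$ and both signs at once. The resonator of Bondarenko and Seip is replaced by a product with one linear factor for each block of primes, and the resonance comes from a one-line inequality between coefficients.
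\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of Chirre's theorem \cite{Chi} on extreme values of the argument of the Riemann zeta function and of its antiderivatives. As in earlier work, we combine a convolution formula with the resonance method. The simplification comes from a new resonator, which needs no truncation, no discretization and no upper bound for its mean square.

\subsection{Background} For $\hh\le\sigma<1$ and $t>0$, write $S_0(\sigma,t)=\frac1\pi\arg\zeta(\sigma+it)$. The argument starts from the value $0$ at $s=2$ and varies continuously along the polygonal path through $2$, $2+it$ and $\sigma+it$. When this path meets a zero of $\zeta$, one takes the mean of the two one-sided limits in $t$. The antiderivatives are
\begin{equation}\label{defSn}
S_n(\sigma,t)=\int_0^tS_{n-1}(\sigma,\tau)\dd\tau+\delta_{n,\sigma}\qquad(n\ge1),
\end{equation}
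where, for $k\geq 1$,
\begin{equation}\label{defdelta}
\delta_{2k-1,\sigma}=\frac{(-1)^{k-1}}{\pi}\int_\sigma^\infty\frac{(x-\sigma)^{2k-2}}{(2k-2)!}\log|\zeta(x)|\dd x,
\qquad
\delta_{2k,\sigma}=\frac{(-1)^{k-1}(1-\sigma)^{2k}}{(2k)!}.
\end{equation}
These are the constants of \cite{Chi}, with the repeated integral written as a single one. We abbreviate $\log_2x=\log\log x$ and $\log_3x=\log\log\log x$.

\subsection{Behavior on the critical line} Put $S_n(t)=S_n(\hh,t)$ and assume the Riemann hypothesis (RH). Littlewood \cite{L} proved that $S_n(t)\ll_n\log t/(\log_2t)^{n+1}$. In the opposite direction, the estimate
$$
S_n(t)=\Omega_\pm\bigg(\frac{(\log t)^{1/2}}{(\log_2t)^{n+1/2}}\bigg)
$$
is due to Montgomery \cite{M} for $n=0$ and to Tsang \cite{T} for $n=1$. Bondarenko and Seip \cite{BS} gained a factor $(\log_3t)^{1/2}$ for $|S_0(t)|$ and for the positive values of $S_1(t)$. They used Soundararajan's resonance method \cite{S} with the long resonator of \cite{BS2}, which builds on work of Aistleitner \cite{A}.

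\subsection{Behavior in the critical strip} Chirre extended the result of Bondarenko and Seip to every $n$ and to the range
\begin{equation}\label{range}
\frac12\le\sigma\le\frac12+\frac1{\log_2T}.
\end{equation}

\begin{theorem}[{Chirre \cite[Theorem 2]{Chi}}]\label{thmChirre}
Assume RH, and fix $n\ge0$ and $0\le\beta<1$. There is $c_n>0$ such that, for all large $T$ and all $\sigma$ satisfying \eqref{range},
$$
\max_{T^\beta\le t\le T}|S_n(\sigma,t)|\ge c_n\frac{(\log T)^{1-\sigma}(\log_3T)^\sigma}{(\log_2T)^{\sigma+n}}.
$$
If $n\equiv1\pmod4$, the same holds with $S_n(\sigma,t)$ in place of $|S_n(\sigma,t)|$.
\end{theorem}

Chirre and Mahatab \cite{CM1,CM2} later obtained both signs for even $n$ and the negative sign for $n\equiv3\pmod 4$. Zhao \cite{Z} recently supplied the remaining signs for $\sigma=\hh$, and remarked that the method applies throughout \eqref{range}. We prove the theorem in this two-sided form, which takes no extra work. Our contribution is the proof rather than the statement.

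\begin{theorem}\label{main}
Assume RH. There is an absolute constant $c>0$ with the following property. Let $n\ge0$ and $0\le\beta<1$, and let $T\ge T_0(n,\beta)$. Then, for every $\sigma$ satisfying \eqref{range} and each $\varepsilon\in\{-1,1\}$, there is $t\in[T^\beta,T]$ such that
$$
\varepsilon\,S_n(\sigma,t)\ge c\,\sqrt{1-\beta}\;\frac{(\log T\log_3T)^{1/2}}{(\log_2T)^{n+1/2}}.
$$
\end{theorem}

Both parts of Theorem \ref{thmChirre} follow, because
$$
\frac{(\log T)^{1-\sigma}(\log_3T)^\sigma}{(\log_2T)^{\sigma+n}}
=\frac{(\log T\log_3T)^{1/2}}{(\log_2T)^{n+1/2}}\bigg(\frac{\log_3T}{\log T\log_2T}\bigg)^{\sigma-1/2}
$$
and the last factor is at most $1$. Taking $\sigma=\beta=\hh$, we also recover the omega results of \cite{BS,Chi,CM1,CM2,Z} for $S_n(t)$ under RH.

\begin{corollary}
Under RH, for every $n\ge0$,
$$
S_n(t)=\Omega_\pm\bigg(\frac{(\log t\log_3t)^{1/2}}{(\log_2t)^{n+1/2}}\bigg).
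$$
\end{corollary}

\subsection{Strategy outline} The proofs in \cite{BS,Chi,CM1,CM2,Z} all rest on the resonator of \cite{BS2}. There one truncates a multiplicative function according to the number of prime factors in various ranges, counts the surviving integers, and controls the truncation by two large deviation estimates. One then merges frequencies that lie within $1/T$ of each other, bounds the mean square of the merged polynomial, and transfers the resonance estimate to it; see \cite[Lemmas 3, 4, 5 and 7]{BS} and \cite[Section 3]{Chi}. None of these steps occurs below. We quote only the prime number theorem and two textbook estimates, stated in \eqref{titch}. The proof has three steps.

\subsubsection{Step 1: Some results for $S_n(\sigma,t)$} We show that a local average of $\varepsilon S_n(\sigma,t)$ is essentially a finite sum $D(t)=\sum a_m\cos(t\log m)$ with $a_m\ge0$. This step is not new, but we prove it in full. Lemma \ref{lemF} is a form of \cite[Lemma 6]{CChiM}, and the kernel is Montgomery's \cite{M}. Such kernels were combined with resonance in \cite{CM1,CM2,J}, and Zhao \cite{Z} chose the phase so as to cover every $n$ and both signs.

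\subsubsection{Step 2: The resonator} We select disjoint blocks $B$ of primes and take $R=\prod_B(1+Z_B)$, where $Z_B$ is the sum $\sum_{p\in B}a_pp^{-it}$, normalized so that its coefficients have $\ell^2$ norm $1$. Each coefficient of
$$
(Z_B+\overline{Z_B})(1+Z_B)
$$
is at least the corresponding coefficient of $1+Z_B$, and this gives the resonance. A block contributes $\frac12(\sum_{p\in B}a_p^2)^{1/2}$ to the weighted mean of $D$, and it multiplies the maximum of $|R|^2$ by at most $4|B|$.

To our knowledge this resonator is new, but it draws on several earlier ideas. Comparing two moments by positivity, without evaluating either, is due to Aistleitner, Mahatab and Munsch \cite{AMM}. Blocks with one element give a known type of bound for cosine sums (see \cite{La} and its references), which misses the factor $(\log_3T)^{1/2}$. Our ranges of primes, and the weight $j^{-2}$ given to the $j$-th range, are adapted from \cite{BS2}. Outside number theory, a similar coefficientwise eigenvalue inequality underlies the proof by Navon and Samorodnitsky \cite{NS} of the linear programming bound for codes, and sums of $\ell^2$ norms of blocks appear in Montgomery-Smith's work on Rademacher sums \cite{MS}.

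\subsubsection{Step 3: Proof of Theorem \ref{main}} We average $D|R|^2$ against a triangular weight. Since $|R|^2$ is bounded by a small power of $T$, small values of $t$ contribute little, and so $D$ is large somewhere in the required range.

\smallskip

From now on we assume RH, fix $n$ and $\beta$, and take $T$ large in terms of them. We write
$$
\ell=\log_2T,\qquad\kappa=\frac{1-\beta}2.
$$
Implied constants and terms $o(1)$ may depend on $n$ and $\beta$, and on nothing else unless we say so.

\section{Some results for $S_n(\sigma,t)$}

\subsection{A representation for $S_n(\sigma,t)$} Let $U$ be the quadrant $\re s>\hh$, $\im s>0$. By RH, the branch $F_0(s)=\log\zeta(s)$ that tends to $0$ as $\re s\to\infty$ is holomorphic in $U$. It extends continuously to the boundary, except for logarithmic singularities at $s=1$ and at the zeros of $\zeta$. These singularities are integrable, so by dominated convergence we may move horizontal and vertical paths of integration onto the boundary of $U$. For $n\ge1$ put
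\begin{equation}\label{defF}
F_n(s)=\int_0^\infty\frac{v^{n-1}}{(n-1)!}\,F_0(s+v)\dd v.
\end{equation}
Since $F_0(s)$ decays exponentially as $\re s\to\infty$, this function is holomorphic in $U$ and continuous on its closure. Termwise integration gives, for all $n\ge0$,
\begin{equation}\label{series}
F_n(s)=\sum_{m\ge2}\frac{\Lambda(m)}{m^s(\log m)^{n+1}}\qquad(\re s>1),
\end{equation}
where $\Lambda$ is the von Mangoldt function. By analytic continuation, $F_n'=-F_{n-1}$ in $U$ for $n\geq1$.

\begin{lemma}\label{lemF}
Let $\hh\le\sigma<1$ and $t>0$. If $n=0$, suppose that $\zeta(\sigma+it)\ne0$. Then
\begin{equation}\label{repr}
\pi S_n(\sigma,t)=\im\big\{i^nF_n(\sigma+it)\big\}.
\end{equation}
Moreover, for $y\ge2$,
\begin{equation}\label{crude}
\int_{1/2}^2|F_n(x+iy)|\dd x\ll\log y.
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$, \eqref{repr} is the definition. For $n\ge1$, the relation $F_n'=-F_{n-1}$ gives
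$$
i^nF_n(\sigma+it)=\int_0^ti^{n-1}F_{n-1}(\sigma+i\tau)\dd\tau+i^nF_n(\sigma).
$$
On the real axis $F_0(x)=\log|\zeta(x)|$ for $x>1$. Passing above the simple pole, we get $F_0(x)=\log|\zeta(x)|-i\pi$ for $\hh\le x<1$. Thus
$$
F_n(\sigma)=\int_\sigma^\infty\frac{(x-\sigma)^{n-1}}{(n-1)!}\log|\zeta(x)|\dd x-i\pi\frac{(1-\sigma)^n}{n!},
$$
and $\im\{i^nF_n(\sigma)\}=\pi\delta_{n,\sigma}$ by \eqref{defdelta}. Now \eqref{repr} follows from \eqref{defSn} by induction.

By \cite[Theorems 9.2 and 9.6(B)]{Ti}, for $s=x+iy$ with $\hh<x\le2$ and $y\ge2$,
\begin{equation}\label{titch}
\sum_{|\gamma-y|\le1}1\ll\log y
\qquad\text{and}\qquad
\log\zeta(s)=\sum_{|\gamma-y|\le1}\log(s-\rho)+O(\log y),
\end{equation}
where $\rho=\hh+i\gamma$ runs over the nontrivial zeros and the logarithms in the sum are principal values. Hence $F_0(s)\ll(1+|\log(x-\hh)|)\log y$, which gives \eqref{crude} for $n=0$. For $n\ge1$, this case and \eqref{defF} give the pointwise bound $F_n(s)\ll\log y$.
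\end{proof}

\subsection{Convolution formula} Given $\varepsilon\in\{-1,1\}$, choose $\theta\in\R$ with $e^{-i\theta}=\varepsilon\,i^{n-1}$. Then \eqref{repr} reads
\begin{equation}\label{repr2}
\pi\varepsilon S_n(\sigma,t)=\re\big\{e^{-i\theta}F_n(\sigma+it)\big\}.
\end{equation}
Define
$$
K(z)=\frac{4\sin^2(\ell z/4)}{\pi\ell z^2}\,\big(1+\cos(\ell z+\theta)\big),
\qquad
\Delta(\xi)=\max\Big\{0,\,1-\frac{2|\xi|}\ell\Big\}.
$$
The first factor of $K$ is the Fej\'er kernel with Fourier transform $\Delta$. For $\xi\geq0$ we have $\Delta(\xi+\ell)=0$, and therefore
\begin{equation}\label{Khat}
\int_{-\infty}^\infty K(u)e^{-i\xi u}\dd u=\Delta(\xi)+\hh e^{i\theta}\Delta(\xi-\ell)\qquad(\xi\ge0).
\end{equation}
In particular $K$, which is nonnegative on $\R$, has integral $1$. Finally, let
\begin{equation}\label{defD}
D(t)=\sum_{m\ge2}a_m\cos(t\log m),\qquad a_m=\frac{\Lambda(m)\,\Delta(\log m-\ell)}{m^\sigma(\log m)^{n+1}}.
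\end{equation}
We have $0\le a_m\le1$, and $a_m=0$ for $m>(\log T)^{3/2}$. Hence $|D(t)|\le(\log T)^{3/2}$ for all real $t$.

\begin{proposition}\label{conv}
For $\hh\le\sigma<1$ and $\sqrt T\le t\le T$,
$$
\int_{-t/2}^{t/2}\varepsilon S_n(\sigma,t+u)K(u)\dd u=\frac{D(t)}{2\pi}+O\big((\log T)^{1/4}\big).
$$
\end{proposition}

\begin{proof}
Apply Cauchy's theorem to $F_n(\sigma+it+iz)K(z)$ on the rectangle $|\re z|\le t/2$, $\sigma-2\le\im z\le0$. In the strip $|\im z|\le\frac32$ we have $K(z)\ll(\log T)^{9/4}|z|^{-2}$. By \eqref{crude}, the two vertical sides contribute $O((\log T)^{13/4}t^{-2})=O(1)$.

On the lower side $\re(\sigma+it+iz)=2$, so $F_n$ is given by the absolutely convergent series \eqref{series}. We extend the integral of this series to the whole line $\im z=\sigma-2$, with an error $O((\log T)^{9/4}t^{-1})=O(1)$. We then integrate termwise and move each integral back to the real axis. By \eqref{Khat},
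$$
\int_{-t/2}^{t/2}F_n(\sigma+it+iu)K(u)\dd u
=\sum_{m\ge2}\frac{\Lambda(m)}{m^{\sigma+it}(\log m)^{n+1}}\Big(\Delta(\log m)+\hh e^{i\theta}\Delta(\log m-\ell)\Big)+O(1).
$$
The part containing $\Delta(\log m)$ is $\ll\sum_{m\le\sqrt{\log T}}m^{-1/2}\ll(\log T)^{1/4}$. To finish, multiply by $e^{-i\theta}/\pi$, take real parts and use \eqref{repr2}.
\end{proof}

\section{The Resonator}

We first choose the blocks of primes.

\begin{lemma}\label{blocks}
There is a finite family $\B$ of pairwise disjoint, nonempty, finite sets of primes such that $\log p=(1+o(1))\ell$ uniformly for all the primes involved, and
$$
\prod_{B\in\B}\big(4|B|\big)\le T^{\kappa\log2},
\qquad
\sum_{B\in\B}\bigg(\sum_{p\in B}\frac1p\bigg)^{1/2}\ge\frac1{10}\bigg(\frac{\kappa\log T\log_3T}{\log_2T}\bigg)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $j$ run over the integers $1\le j\le\sqrt\ell$, and put
$$
H=\sum_j\frac1j,\qquad Q=\frac{\kappa\log T}{3H},\qquad x_j=2^jQ\ell.
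$$
Then $\hh\log\ell\le H\le\log\ell$ and $\log x_j=\ell+O(\sqrt\ell)$. By the prime number theorem, each of the disjoint intervals $(x_j,2x_j]$ contains $(1+o(1))2^jQ\ge2^{j-1}Q$ primes. From the $j$-th interval select
$$
\lfloor Q/j^2\rfloor\ \text{ disjoint sets, each consisting of }\ j^22^{j-1}\ \text{ primes},
$$
and let $\B$ be the family of all these sets. A set $B$ from the $j$-th interval satisfies
$$
4|B|=j^22^{j+1}\le8^j
\qquad\text{and}\qquad
\sum_{p\in B}\frac1p\ge\frac{|B|}{2x_j}=\frac{j^2}{4Q\ell}.
$$
The product in the lemma is therefore at most $\prod_j8^{Q/j}=8^{QH}=T^{\kappa\log2}$. Since $Q/j^2\ge Q/\ell\ge1$, the sum is at least
$$
\sum_j\frac Q{2j^2}\cdot\frac j{2\sqrt{Q\ell}}
=\frac H4\sqrt{\frac Q\ell}
=\bigg(\frac{\kappa H\log T}{48\,\ell}\bigg)^{1/2}
\ge\bigg(\frac{\kappa\log T\log\ell}{96\,\ell}\bigg)^{1/2},
$$
which proves the second inequality.
\end{proof}

\subsection{Construction of the resonator} Let $\sigma$ satisfy \eqref{range}. If $p$ belongs to a set in $\B$, then $\Delta(\log p-\ell)=1-o(1)$, $(\log p)^n=(1+o(1))\ell^n$ and $p^{\sigma-1/2}\le p^{1/\ell}=e+o(1)$. The coefficients in \eqref{defD} thus satisfy
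\begin{equation}\label{ap}
a_p\ge\frac1{3\,\ell^n\sqrt p}
\end{equation}
for these primes. For $B\in\B$ define
$$
A_B=\bigg(\sum_{p\in B}a_p^2\bigg)^{1/2},\qquad Z_B(t)=\frac1{A_B}\sum_{p\in B}a_p\,p^{-it},
$$
and set
$$
R(t)=\prod_{B\in\B}\big(1+Z_B(t)\big),\qquad V=\frac12\sum_{B\in\B}A_B.
$$
Our resonator is $|R(t)|^2$. By \eqref{ap} and Lemma \ref{blocks},
\begin{equation}\label{Vlower}
V\ge\frac{\sqrt\kappa}{60}\,\frac{(\log T\log_3T)^{1/2}}{(\log_2T)^{n+1/2}}.
\end{equation}

\subsection{Estimates with the resonator} Write $f\succeq g$ if $f-g$ is a finite sum $\sum_\lambda c_\lambda e^{i\lambda t}$ with real frequencies $\lambda$ and coefficients $c_\lambda\ge0$. The class of functions $f\succeq0$ is closed under sums, products and complex conjugation. Hence $\succeq$ is transitive, and is preserved on multiplying both sides by any $h\succeq0$.

\begin{proposition}\label{res}
The resonator satisfies:
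\begin{enumerate}[(i)]
\item $|R(t)|^2\le T^{\kappa\log2}$ for all $t\in\R$;
\item $|R|^2\succeq1$;
\item $D\,|R|^2\succeq V\,|R|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality gives $|Z_B(t)|\le|B|^{1/2}$, so $|1+Z_B(t)|^2\le4|B|$, and (i) follows from Lemma \ref{blocks}. Since $Z_B\succeq0$, expanding the product gives (ii).

For (iii), note that the diagonal terms of $|Z_B|^2$ add up to $1$, so that $|Z_B|^2\succeq1$. Consequently
$$
(Z_B+\overline{Z_B})(1+Z_B)=|Z_B|^2+Z_B+\overline{Z_B}+Z_B^2\succeq1+Z_B.
$$
Multiplying by $\overline R\,\prod_{B'\ne B}(1+Z_{B'})\succeq0$, we get $(Z_B+\overline{Z_B})|R|^2\succeq|R|^2$. The sets $B$ are disjoint and every $a_m$ is nonnegative, so
$$
D\succeq\sum_{B\in\B}\sum_{p\in B}a_p\cos(t\log p)=\frac12\sum_{B\in\B}A_B\,(Z_B+\overline{Z_B}).
$$
Multiplying this by $|R|^2$ gives (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

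Put $X=T/2$, $Y=2T^{1-\kappa}$ and $w(t)=X^{-1}\max\{0,1-|t|/X\}$. The weight $w$ has integral $1$, and
$$
\int_{-\infty}^\infty e^{i\lambda t}w(t)\dd t=\bigg(\frac{\sin(\lambda X/2)}{\lambda X/2}\bigg)^2\ge0\qquad(\lambda\ne0).
$$
Integration against $w$ therefore turns $\succeq$ into $\ge$. By parts (ii) and (iii) of Proposition \ref{res},
\begin{equation}\label{mean}
\int_{-X}^X\Big(D(t)-\frac V2\Big)|R(t)|^2w(t)\dd t\ \ge\ \frac V2\int_{-X}^X|R(t)|^2w(t)\dd t\ \ge\ \frac V2.
\end{equation}
By part (i) and the bound $D(t)\le(\log T)^{3/2}$, the range $|t|\le Y$ contributes to the left-hand side at most
$$
\frac{2Y}X\,T^{\kappa\log2}(\log T)^{3/2}=8\,T^{-\kappa(1-\log2)}(\log T)^{3/2}=o(1).
$$
Since $V\to\infty$ by \eqref{Vlower}, the integrand on the left of \eqref{mean} must be positive somewhere in $Y\le|t|\le X$. As $D$ is even, there is $t_0\in[Y,X]$ with $D(t_0)>V/2$.

We have $\kappa\le\hh$, so $\sqrt T\le t_0\le T$ and Proposition \ref{conv} applies. Together with \eqref{Vlower}, it gives
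$$
\int_{-t_0/2}^{t_0/2}\varepsilon S_n(\sigma,t_0+u)K(u)\dd u\ge\frac V{4\pi}-O\big((\log T)^{1/4}\big)>\frac V{13}.
$$
The kernel $K$ is nonnegative and has total integral $1$. Hence $\varepsilon S_n(\sigma,t)>V/13$ for some
$$
t\in[t_0/2,\,3t_0/2]\subset[T^{1-\kappa},T]\subset[T^\beta,T].
$$
In view of \eqref{Vlower} and $\kappa=(1-\beta)/2$, this proves Theorem \ref{main}, and with it Theorem \ref{thmChirre}. \qed

\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. 365 (2016), 473--496.

\bibitem{AMM} C. Aistleitner, K. Mahatab and M. Munsch, \emph{Extreme values of the Riemann zeta function on the 1-line}, Int. Math. Res. Not. IMRN (2019), no. 22, 6924--6932.

\bibitem{BS2} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017), 1685--1701.

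\bibitem{BS} A. Bondarenko and K. Seip, \emph{Extreme values of the Riemann zeta function and its argument}, Math. Ann. 372 (2018), 999--1015.

\bibitem{CChiM} E. Carneiro, A. Chirre and M. B. Milinovich, \emph{Bandlimited approximations and estimates for the Riemann zeta-function}, Publ. Mat. 63 (2019), 601--661.

\bibitem{Chi} A. Chirre, \emph{Extreme values for $S_n(\sigma,t)$ near the critical line}, J. Number Theory 200 (2019), 329--352; arXiv:1807.11642.

\bibitem{CM1} A. Chirre and K. Mahatab, \emph{Large oscillations of the argument of the Riemann zeta-function}, Bull. Lond. Math. Soc. 53 (2021), 1776--1785.

\bibitem{CM2} A. Chirre and K. Mahatab, \emph{Large values of the argument of the Riemann zeta-function and its iterates}, J. Number Theory 225 (2021), 240--259.

\bibitem{J} M. Jaskari, \emph{Applying the resonance method to $\re(e^{-i\theta}\log\zeta(\sigma+it))$}, Funct. Approx. Comment. Math. 70 (2024), 263--275.

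\bibitem{La} Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems}, preprint (2026), arXiv:2605.21476.

\bibitem{L} J. E. Littlewood, \emph{On the zeros of the Riemann zeta-function}, Proc. Cambridge Philos. Soc. 22 (1924), 295--318.

\bibitem{M} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. 52 (1977), 511--518.

\bibitem{MS} S. J. Montgomery-Smith, \emph{The distribution of Rademacher sums}, Proc. Amer. Math. Soc. 109 (1990), 517--522.

\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. 41 (2009), 199--207.

\bibitem{S} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

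\bibitem{T} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function}, Acta Arith. 46 (1986), 369--395.

\bibitem{Z} S. Zhao, \emph{Two-sided large oscillations of the argument of the Riemann zeta function and its iterates}, preprint (2026), arXiv:2611.19383.

\end{thebibliography}

\end{document}
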